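\documentclass[11pt,letterpaper]{amsart}

\usepackage{geometry}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,mathtools,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\mathrm d}
\newcommand{\wt}{\widetilde}

\title[A short proof of Ghys's conjecture in codimension one]
{A short proof of Ghys's conjecture on holomorphic Anosov diffeomorphisms in codimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
J.~Zhang recently showed that the only holomorphic Anosov diffeomorphisms of complex codimension one are the hyperbolic automorphisms of complex tori. We give a short, self-contained proof, which includes the case of surfaces. The torus is obtained as the closure of a holomorphic flow along the stable leaves. No topological conjugacy is constructed, and neither the Franks--Manning theorem nor the earlier theorems of Ghys are used.
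\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $X$ be a compact connected complex manifold with a Hermitian metric. A biholomorphism $f$ of $X$ is \emph{Anosov} if $TX$ is the direct sum of two continuous $Df$-invariant subbundles $E^s$ and $E^u$ such that, for some $C>0$ and $0<\tau<1$,
\begin{equation}\label{eq:anosov}
  \|Df^n|_{E^s}\|\le C\tau^n,\qquad \|Df^{-n}|_{E^u}\|\le C\tau^n\qquad(n\ge0).
\end{equation}
These bundles consist of the vectors that tend to zero under forward, respectively backward, iteration, so they are complex subbundles. Neither is zero, because a diffeomorphism of $X$ cannot shrink volume everywhere. We say that $f$ has \emph{codimension one} if one of them has complex rank one.

For real Anosov diffeomorphisms, the classical classification theorems produce a topological conjugacy to an algebraic model. Those of Franks and Manning \cite{franks,manning} assume that the manifold is an infra-nilmanifold, and those of Franks and Newhouse \cite{franks,newhouse} assume that one invariant bundle has real rank one. In the complex setting, Ghys \cite{ghys} conjectured that, up to biholomorphism, there is nothing besides affine maps of complex infra-nilmanifolds. He proved this for surfaces, and he showed that transitive examples of codimension one are topologically conjugate to toral automorphisms. Cantat \cite{cantat} treated codimension one on projective manifolds. The general codimension-one case was settled by Zhang \cite[Theorem~A]{zhang}.

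\begin{mainthm}[Zhang]\label{thm:main}
If a compact connected complex manifold $X$ carries a holomorphic Anosov diffeomorphism $f$ of codimension one, then there is a biholomorphism from $X$ onto a complex torus that conjugates $f$ to a hyperbolic linear automorphism.
\end{mainthm}

The codimension hypothesis is automatic when $\dim_\C X\le3$. The purpose of this note is to give a simpler proof of Theorem~\ref{thm:main}.

\subsection{Strategy of the proof}
From now on, $f$ is as in Theorem~\ref{thm:main} and $d=\dim_\C X\ge2$. The statement is symmetric in $f$ and $f^{-1}$, so we take $E^s$ to be the bundle of rank one. We write $\pi\colon\wt X\to X$ for the universal cover, and we keep the same notation for the lifted bundles and metric.

\subsubsection*{The splitting}
We start with regularity, which requires no information about the topology of $X$.

\begin{theorem}\label{thm:split}
The subbundles $E^s$ and $E^u$ are holomorphic and integrable.
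\end{theorem}

\subsubsection*{The stable flow}
Theorem~\ref{thm:split} provides local product coordinates $(z,w)$. In them, the functions $\partial_z\log|Df^n\partial_z|^2$ converge to a holomorphic function $a(z)$. Solving $q''=aq'$ gives a global coordinate $q$ on $\wt X$ and the following description.

\begin{theorem}\label{thm:flow}
There is a biholomorphism $\wt X\cong\C\times Y$, with $Y$ connected, under which $E^s$ and $E^u$ are tangent to the first and second factors, and deck transformations act on the first factor by translations. The translations of the first factor descend to a holomorphic flow $(\varphi_t)_{t\in\C}$ on $X$, and
\begin{equation}\label{eq:renorm}
  f\circ\varphi_t\circ f^{-1}=\varphi_{\mu t}
\end{equation}
for a constant $\mu$ with $0<|\mu|<1$.
\end{theorem}

\subsubsection*{The torus}
Suppose that a deck transformation translates the first factor by $b$. Then $\varphi_b$ moves each point a bounded distance inside its \emph{unstable} leaf. Conjugating by $f^{-n}$, we see that the flow returns uniformly close to the identity at the large times $\mu^{-n}b$. This recurrence leads to the last step.

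\begin{theorem}\label{thm:group}
The closure $T$ of $\{\varphi_t:t\in\C\}$ in the group $\Aut(X)$ of biholomorphisms is a compact connected abelian Lie group, and it acts simply transitively on $X$.
\end{theorem}

Thus $X$ is a complex torus, and $f$ is affine because it normalizes $T$.

\subsection{Relation to earlier work}
The proof in \cite{zhang}, the only earlier one known to us, first finds a topological conjugacy and then shows that it is holomorphic. It takes three results from \cite{ghys}: the theorem for surfaces, the holomorphicity of $E^u$, and the passage from globally defined holonomy to a topological conjugacy. It also constructs non-stationary linearizations of the stable leaves, extends the unstable holonomies to entire leaves, and appeals to the theorems of Franks--Manning and Bochner--Montgomery. Of all these, we keep only a theorem of Bochner and Montgomery, namely that $\Aut(X)$ is a Lie group. Our other tools are textbook facts such as the Frobenius theorem and Weyl's lemma. No theorem of hyperbolic dynamics is needed.

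Several ideas below are borrowed, although we prove everything that we borrow. Bounding the derivatives of smooth approximations in $L^2$ by the Jacobian of $f^n$ is Zhang's idea \cite[Lemmas~2.3 and~4.3]{zhang}. He applies it to $E^s$ by means of a holomorphic one-form obtained from the topological conjugacy. We apply it to subbundles, which allows this step to come first. For $d\ge3$, Lemma~\ref{lem:limit} is a scalar version of his flat connection \cite[Lemmas~2.2 and~2.3]{zhang}. Complete affine structures on the one-dimensional leaves go back to Ghys \cite[Proposition~3.1]{ghys}. The use of the free action of $\pi_1(X)$ on a leaf space is classical \cite{franks,ghys}, and it yields translations of $\C$ in \cite[Lemma~4.2]{zhang} just as it does here. In \cite[Section~3]{zhang}, a transitive group is also obtained by taking a closure, but inside the translation group of a topological model that is already known.

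Two arguments are new, as far as we know. The main one is the proof of Theorem~\ref{thm:group}, which replaces both the topological classification and the regularization of the conjugacy. The other is the case $d=2$ of Lemma~\ref{lem:limit}, which replaces Ghys's theorem for surfaces. It compares forward and backward weak limits, in the spirit of the Hilbert space form of the Hopf argument \cite{coudene}.

\subsection{Structure of the paper}
Theorems~\ref{thm:split}, \ref{thm:flow} and~\ref{thm:group} occupy Sections~\ref{sec:split}, \ref{sec:flow} and~\ref{sec:group}, respectively. Theorem~\ref{thm:main} is deduced at the end of Section~\ref{sec:group}.

\section{Proof of Theorem~\ref{thm:split}}\label{sec:split}

We identify $TX$ with the holomorphic tangent bundle. For $n\ge0$, put
\[
  S_n=Df^n|_{E^s},\qquad U_n=Df^n|_{E^u},\qquad \rho_n=\|S_n\|\,\|U_n\|.
\]
These norms are functions on $X$. Throughout, $C$ stands for various constants independent of $n$. We use Weyl's lemma in the following form: a continuous function whose distributional $\bar\partial$ vanishes is holomorphic.

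\begin{lemma}\label{lem:jacobian}
We have $\|\rho_n\|_{L^2(X)}\le C\tau^{(d-2)n}$.
\end{lemma}

\begin{proof}
The complex-linear map $U_n$ has $d-1$ singular values, each at least $C^{-1}\tau^{-n}$. Hence $\|U_n\|\le C\tau^{(d-2)n}|\det_\C U_n|$. Since $E^s$ is a line whose angle with $E^u$ is bounded below,
\[
  \rho_n\le C\tau^{(d-2)n}\,|{\det}_\C Df^n|.
\]
Finally, $|\det_\C Df^n|^2$ is the real Jacobian of $f^n$, so its integral is the volume of $X$.
\end{proof}

The next lemma holds for holomorphic Anosov diffeomorphisms of any codimension.

\begin{lemma}\label{lem:criterion}
If $\|S_n\|\,\|U_n\|\,\|U_n^{-1}\|\to0$ in $L^2(X)$, then $E^s$ is holomorphic.
\end{lemma}

\begin{proof}
For a smooth complex subbundle $H\subset TX$, a vector $v\in TX$ and a local smooth section $\xi$ of $H$, set
\[
  B_H(v,\xi)=(\bar\partial\xi)(\bar v)\bmod H\ \in\ TX/H.
\]
By the Leibniz rule, $B_H$ is a tensor.

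Choose $H$ so close to $E^s$ that it is the graph of a continuous bundle map $\Lambda\colon E^s\to E^u$. The smooth subbundle $H_n=(Df^n)^{-1}H$ is the graph of $U_n^{-1}\Lambda S_n$, so $H_n\to E^s$ uniformly. As $f$ is biholomorphic,
\[
  B_{H_n}(v,\xi)=(Df^n)^{-1}B_H(Df^nv,\,Df^n\xi).
\]
We bound the three occurrences of $Df^n$. First, $|Df^nv|\le C\|U_n\|\,|v|$. Next, if $\xi\in H_n$ has stable component $\xi^s$, then $Df^n\xi=(\id+\Lambda)S_n\xi^s$ has length at most $C\|S_n\|\,|\xi|$. Last, every class in $TX/H$ has a representative of comparable length in $E^u$, so $(Df^n)^{-1}\colon TX/H\to TX/H_n$ has norm at most $C\|U_n^{-1}\|$. The hypothesis therefore gives $B_{H_n}\to0$ in $L^2$.

In suitable holomorphic coordinates near any given point, $E^s$ is the graph of a continuous matrix-valued function $M$. For large $n$, the bundle $H_n$ is the graph of a smooth function $M_n$, and $M_n\to M$ uniformly. For a constant vector $c$, the section $(c,M_nc)$ of $H_n$ has $\bar\partial$-derivative $(0,(\bar\partial M_n)c)$. Since the $M_n$ are uniformly bounded, this gives $|\bar\partial M_n|\le C|B_{H_n}|$. Thus $\bar\partial M=0$ as a distribution, and $M$ is holomorphic.
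\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
For $f$, the product in Lemma~\ref{lem:criterion} is at most $C\tau^n\rho_n$, which tends to zero in $L^2$ by Lemma~\ref{lem:jacobian}. For $f^{-1}$, whose unstable bundle is a line, the last two factors cancel and the product is at most $C\tau^n$. So $E^s$ and $E^u$ are both holomorphic.

A holomorphic line field is always integrable. The obstruction to the integrability of $E^u$ is the $f$-invariant tensor $N\colon E^u\times E^u\to E^s$ given by the stable component of the Lie bracket. It vanishes because $N(v,v')=S_nN(U_n^{-1}v,U_n^{-1}v')\to0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:flow}}\label{sec:flow}

By Theorem~\ref{thm:split}, we may choose the smooth Hermitian metric so that $E^s\perp E^u$. By the Frobenius theorem, $X$ is covered by \emph{product charts}: holomorphic charts $(z,w)$ onto polydiscs in $\C\times\C^{d-1}$ in which $E^s=\C\,\partial_z$ and $E^u=\ker\dd z$. We split the exterior derivative as $\dd=\dd_z+\dd_w$, where $\dd_z$ differentiates in $z,\bar z$ and $\dd_w$ in $w,\bar w$. This splitting is independent of the chart and is preserved by $f$.

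\subsection{A transverse affine coordinate}
In a product chart, consider the smooth functions
\[
  h_n=\log|Df^n\partial_z|^2,\qquad a_n=\partial_zh_n\qquad(n\in\Z).
\]
Let hats refer to a second product chart, and let $m\in\Z$. Wherever $\hat z\circ f^m$ is defined, it is locally a holomorphic function $\zeta(z)$ with $\zeta'\ne0$, and $Df^m\partial_z=\zeta'\,\partial_{\hat z}$. Therefore
\begin{equation}\label{eq:cocycle}
  h_{n+m}=\hat h_n\circ f^m+\log|\zeta'(z)|^2.
\end{equation}
The last term is independent of $n$, harmonic in $z$, and independent of $w$. The case $m=0$ thus shows that
\[
  \psi=h_1-h_0,\qquad \kappa=\partial_{\bar z}\partial_zh_0\;\dd z\wedge\dd\bar z,\qquad \beta=\dd_wh_0
\]
define a smooth function, two-form and one-form on all of $X$. The general case shows that, for every $n\in\Z$,
\begin{equation}\label{eq:pullbacks}
  \psi\circ f^n=h_{n+1}-h_n,\qquad
  (f^n)^*\kappa=\partial_{\bar z}a_n\;\dd z\wedge\dd\bar z,\qquad
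  (f^n)^*\beta=\dd_wh_n.
\end{equation}

\begin{lemma}\label{lem:limit}
As $n\to+\infty$, the functions $a_n$ converge locally uniformly to a holomorphic function $a$ of $z$ alone.
\end{lemma}

\begin{proof}
By \eqref{eq:anosov} and \eqref{eq:pullbacks}, we have, locally uniformly,
\[
  a_{n+1}-a_n=\partial_z(\psi\circ f^n)=O(\tau^n),\qquad \partial_{\bar z}a_n=O(\tau^{2n}).
\]
So $a_n$ has a continuous limit $a$, and $\partial_{\bar z}a=0$ as a distribution. By Weyl's lemma, it remains to prove that $\dd_wa=0$. The real two-forms
\[
  \Omega_n=(f^n)^*\dd\beta=\dd_z\dd_wh_n=\dd z\wedge\dd_wa_n+\dd\bar z\wedge\dd_w\bar a_n
\]
converge as distributions to $\Omega=\dd z\wedge\dd_wa+\dd\bar z\wedge\dd_w\bar a$. It therefore suffices to show that $\Omega=0$.

Each $\Omega_n$ is a section of $(E^s)^*\otimes_\R(E^u)^*$, where the duals are real. Any section $\omega$ of this bundle satisfies
\begin{equation}\label{eq:mixed}
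  |(f^n)^*\omega|\le\rho_n\cdot(|\omega|\circ f^n)\qquad(n\ge0).
\end{equation}
If $d\ge3$, then $\Omega_n\to0$ in $L^2$ by Lemma~\ref{lem:jacobian}, and we are done.

If $d=2$, then $Df$ is conformal on both $E^s$ and $E^u$. Hence \eqref{eq:mixed} is an equality, and $\rho_n^2$ is the real Jacobian of $f^n$. So $f^*$ is an invertible isometry of the Hilbert space of $L^2$ sections of $(E^s)^*\otimes_\R(E^u)^*$. In particular, the sequence $(\Omega_n)_{n\in\Z}$ is bounded in this space, and its distributional limits are weak limits. As $n\to+\infty$, the limit is $\Omega$, which is therefore fixed by $f^*$. As $n\to-\infty$, the limit is $0$: indeed $\beta$ vanishes on $E^s$, so $(f^n)^*\beta\to0$ uniformly. Since $f^*\Omega=\Omega$, the inner product $\langle\Omega_n,\Omega\rangle$ does not depend on $n$. Comparing its two limits gives $\|\Omega\|_{L^2}^2=0$.
\end{proof}

\begin{lemma}\label{lem:develop}
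There is a holomorphic submersion $q\colon\wt X\to\C$ with $\ker\dd q=E^u$ such that every lift $G$ of an iterate $f^m$, $m\in\Z$, satisfies
\[
  q\circ G=c_G\,q+b_G\qquad\text{for some }c_G\in\C^*,\ b_G\in\C.
\]
\end{lemma}

\begin{proof}
In each product chart, consider the holomorphic functions $q(z)$ with $q''=aq'$. They form a two-dimensional vector space, spanned by $1$ and a function with nowhere vanishing derivative. Applying $\partial_z$ to \eqref{eq:cocycle} and letting $n\to+\infty$, we get
\[
  a=(\hat a\circ\zeta)\,\zeta'+\zeta''/\zeta'.
\]
By the chain rule, if $\hat q''=\hat a\hat q'$, then $q=\hat q\circ\zeta$ satisfies $q''=aq'$. So the local solution spaces agree on overlaps of charts and are preserved by composition with $f^m$. Since $\wt X$ is simply connected, they continue to a two-dimensional space of functions on $\wt X$, which is preserved by every $G$. Let $q$ be a nonconstant element of this space.
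\end{proof}

\subsection{Completeness and descent}
Let $e$ be the holomorphic section of $E^s$ over $\wt X$ with $\dd q(e)=1$, and fix a lift $F$ of $f$. For every $G$ as in Lemma~\ref{lem:develop}, and in particular for $F$ and for the deck transformations,
\begin{equation}\label{eq:e}
  DG\,e=c_G\;e\circ G.
\end{equation}

\begin{lemma}\label{lem:complete}
For every $t\in\C$, the field $te$, regarded as a real vector field, is complete.
\end{lemma}

\begin{proof}
Every vector of $E^s$ over $\wt X$ is uniquely of the form $te(x)$. Let $O$ be the set of those for which the trajectory of $te$ starting at $x$ exists up to time one. This is a neighborhood of the zero section. By \eqref{eq:e}, it is invariant under $DF^{\pm1}$ and under the deck group. As $X$ is compact, $O$ contains all vectors of $E^s$ shorter than some $\varepsilon>0$. Every vector of $E^s$ becomes that short under some $DF^n$, so $O=E^s$.
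\end{proof}

The fields $te$ commute because $e$ is holomorphic. Their time-one maps $\Phi_t$ thus form a holomorphic action of $\C$ on $\wt X$, with $q\circ\Phi_t=q+t$. Put $Y=q^{-1}(0)$. Then
\[
  \C\times Y\longrightarrow\wt X,\qquad (t,y)\longmapsto\Phi_t(y)
\]
is a biholomorphism, with inverse $x\mapsto(q(x),\Phi_{-q(x)}(x))$. The two factors are tangent to $E^s$ and $E^u$. Since $\wt X$ is connected, so are $Y$ and all the fibers of $q$.

\begin{lemma}\label{lem:translation}
Every deck transformation $\gamma$ has $c_\gamma=1$.
\end{lemma}

\begin{proof}
If $c_\gamma\ne1$, then $z\mapsto c_\gamma z+b_\gamma$ has a fixed point, so $\gamma$ preserves a fiber of $q$. Join a point $x$ of this fiber to $\gamma x$ by a smooth path in the fiber. The path projects to a loop $\sigma$ in $X$ tangent to $E^u$. The length of $f^{-n}\circ\sigma$ tends to zero, so this loop is null-homotopic for large $n$. Then $\sigma$ is null-homotopic too, and $\gamma=\id$. This contradicts $c_\gamma\ne1$.
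\end{proof}

By \eqref{eq:e} and Lemma~\ref{lem:translation}, the field $e$ descends to a nowhere vanishing field on $X$, and $\Phi_t$ descends to its flow $\varphi_t$. With $\mu=c_F$, we have $Df\,e=\mu\,e\circ f$. This gives \eqref{eq:renorm}, and $|\mu|<1$ by \eqref{eq:anosov}. The proof of Theorem~\ref{thm:flow} is complete.

\section{Proofs of Theorem~\ref{thm:group} and Theorem~\ref{thm:main}}\label{sec:group}

Identify $\wt X$ with $\C\times Y$. A deck transformation preserves $E^s$, so it has the form
\[
  \gamma(z,y)=(z+b_\gamma,\ \gamma_Y(y)).
\]
Let $P\subset\C$ be the group of all the numbers $b_\gamma$. Fix compact sets $K\subset\C$ and $L\subset Y$ with $\pi(K\times L)=X$. Then $K+P=\C$, so $P$ spans $\C$ over $\R$.

\begin{lemma}\label{lem:recurrence}
The flow $\varphi$ has the following properties.
\begin{enumerate}[\rm(i)]
\item Every orbit is dense in $X$.
\item For every $b\in P$, the maps $\varphi_{\mu^{-n}b}$ converge uniformly to the identity as $n\to+\infty$.
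\end{enumerate}
\end{lemma}

\begin{proof}
For $x,x'\in X$, let $\dist^u(x,x')\in[0,\infty]$ be the infimum of the lengths of paths from $x$ to $x'$ tangent to $E^u$. By \eqref{eq:anosov} and \eqref{eq:renorm},
\begin{equation}\label{eq:contract}
  \dist(\varphi_{\mu^{-n}t}\,x,\ x')\le C\tau^n\dist^u(\varphi_tf^nx,\ f^nx').
\end{equation}
Since $Y$ is a connected manifold, $\dist^u(\pi(z,y),\pi(z,y'))$ is bounded when $z$, $y$ and $y'$ range over compact sets.

(i) Write any two points of $X$ as $\pi(z,y)$ and $\pi(z',y')$, with $z,z'\in K$ and $y,y'\in L$. The map $\varphi_{z'-z}$ sends the first to $\pi(z',y)$, whose unstable distance from the second is at most a constant $R$ independent of the points. Apply this to $f^nx$ and $f^nx'$. By \eqref{eq:contract}, the orbit of $x$ comes within $C\tau^nR$ of $x'$, for every $n$.

(ii) Let $b=b_\gamma$. Write any point of $X$ as $x=\pi(z,y)$, with $(z,y)\in K\times L$. Then
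\[
  \varphi_b\,x=\pi(z+b,\,y),\qquad x=\pi(z+b,\,\gamma_Y(y)).
\]
So $\dist^u(\varphi_bx,x)$ is bounded independently of $x$. Now use \eqref{eq:contract} with $t=b$ and $x'=x$.
\end{proof}

We need the following classical result \cite{bm}; see also \cite[Chapter~III, \S1]{kobayashi}.

\begin{theorem}[Bochner--Montgomery]\label{thm:bm}
For a compact complex manifold $X$, the group $\Aut(X)$ with the topology of uniform convergence is a Lie group, and its action on $X$ is smooth.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:group}]
The group $T$ is a closed connected abelian subgroup of a Lie group. It is therefore a Lie group isomorphic to $\R^k\times(\R/\Z)^m$ for some $k,m\ge0$. Let $\ell(t)\in\R^k$ be the first component of $\varphi_t$. The map $\ell\colon\C\to\R^k$ is continuous and additive, hence $\R$-linear, and its image is dense.

By Lemma~\ref{lem:recurrence}(ii), the linear maps $t\mapsto\ell(\mu^{-n}t)$ tend to zero at every point of $P$. Since $P$ spans $\C$, their operator norms tend to zero. But these norms equal $|\mu|^{-n}\|\ell\|$, and $|\mu|<1$. Hence $\ell=0$, so $k=0$ and $T$ is compact.

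The orbits of $T$ are now closed, and they are dense by Lemma~\ref{lem:recurrence}(i). So $T$ is transitive. As $T$ is abelian, an element that fixes one point fixes its whole orbit, and is the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $x_0\in X$. The action of $T$ is smooth and simply transitive, so $g\mapsto g(x_0)$ is a diffeomorphism from $T$ onto $X$. Write $T=V/\Gamma$, where $\Gamma$ is a lattice in the Lie algebra $V$. Because $T$ acts by biholomorphisms, the complex structure of $X$ pulls back to a translation-invariant one on $V/\Gamma$. This makes $V$ a complex vector space and identifies $X$ biholomorphically with the complex torus $V/\Gamma$.

By \eqref{eq:renorm}, conjugation by $f$ is an automorphism of $T$. Let $A\colon V\to V$ be its derivative. The identity $f(g(x_0))=(fgf^{-1})(f(x_0))$ says that $f$ is induced by an affine map $v\mapsto Av+c$ of $V$. Its linear part $A=Df$ is complex linear. By \eqref{eq:anosov}, no nonzero tangent vector stays bounded under all the maps $Df^n$, $n\in\Z$, so $A$ has no eigenvalue of modulus one. In particular, the affine map has a fixed point. Moving the origin to that point conjugates $f$ to the hyperbolic automorphism $A$ of $V/\Gamma$.
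\end{proof}

\end{document}
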